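\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\newcommand{\Cscr}{\mathcal{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\MakeUppercase{Hitting Unit Squares Along Curved Fronts}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a finite family of unit squares in the plane, rotated arbitrarily, let $\nu$ be the largest number of pairwise disjoint members and $\tau$ the least number of points needed to hit every member. Caoduro and Seb\H{o} proved that $\tau\le 6\nu$. We improve this to $\tau\le\frac{38}{7}\nu<5.43\,\nu$.

The earlier bound comes from sweeping the plane with a line and spending six points on each selected square. We sweep with circular arcs instead. Five points per square are enough along a convex front, and six are still enough along a concave one. Concave fronts can therefore dig channels that cut the family into narrow pieces, which convex fronts then clear. An averaging argument places the channels so that at most $\frac37\nu$ steps use a sixth point.
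\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\Cscr$ be a finite family of closed squares in the plane, not necessarily axis-parallel. A subfamily whose members are pairwise disjoint is a \emph{packing}, and a set of points meeting every member is a \emph{hitting set}. The \emph{packing number} $\nu(\Cscr)$ is the size of a largest packing, and the \emph{hitting number} $\tau(\Cscr)$ is the size of a smallest hitting set. We always have $\nu\le\tau$, and the problem is to find how large $\tau/\nu$ can be.

Caoduro and Seb\H{o} \cite[Theorem 1]{CS} proved $\tau\le 6\nu$ for squares of equal size and $\tau\le10\nu$ for squares of arbitrary sizes. They also gave examples with ratios $3$ and $4$, respectively. We know of no later improvement of these bounds. Smaller constants are known for axis-parallel squares \cite{AK} and for disks \cite{DJ}; see Table~\ref{tab:bounds}. For axis-parallel rectangles, Wegner's conjecture $\tau\le2\nu-1$ has recently been disproved \cite{AGRR,Bal}.

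\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c}
 & \textit{axis-parallel squares} & \textit{disks} & \textit{squares}\\ \hline
\textit{equal size} & $\tau\le2\nu-1$ \cite{AK} & $\tau\le4\nu-1$ \cite{DJ} & $\tau\le6\nu$ \cite{CS}\\
 & & & $\tau\le\frac{38}{7}\nu$ (Thm.~\ref{thm:main})\\[2pt] \hline
\textit{any sizes} & $\tau\le4\nu-3$ \cite{AK} & $\tau\le7\nu-3$ \cite{DJ} & $\tau\le10\nu$ \cite{CS}
\end{tabular}
\caption{Upper bounds on the hitting number.}
\label{tab:bounds}
\end{table}

The usual way to prove such bounds is greedy \cite{KNPS,DJ,CS}: select a member, hit all members that meet it with a few points, delete them, and repeat. The selected members form a packing. In \cite{CS} the selected unit square has a left-most centre, and six points are spent on it. We select a square that is extreme with respect to a circle, and the cost depends on which side of the circle the family lies.

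\begin{lemma}\label{lem:local}
Let $C$ be a unit square, $R:=6.5$ and $\rho:=2.28$.
\begin{itemize}
\item[$(i)$] If $D$ is an open disk of radius $\rho$ that is disjoint from $C$ and whose boundary meets $C$, then six points hit all unit squares that meet $C$ and are disjoint from $D$.
\item[$(ii)$] If $D$ is a closed disk of radius $R$ that contains $C$ and whose boundary meets $C$, then five points hit all unit squares that meet $C$ and are contained in $D$.
\end{itemize}
\end{lemma}

A large family need not have any square to which $(ii)$ applies. We use $(i)$ to create such squares, and bound the number of times this is necessary by a version of the shifting technique of Hochbaum and Maass \cite{HM}. This gives our main result.

\begin{theorem}\label{thm:main}
Every finite family $\Cscr$ of unit squares satisfies
\[
\tau(\Cscr)\le5\nu(\Cscr)+\left\lfloor\tfrac37\,\nu(\Cscr)\right\rfloor\le\tfrac{38}{7}\,\nu(\Cscr).
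\]
Moreover, if the squares lie in a strip of width $\sqrt{161}\approx12.69$, then $\tau(\Cscr)\le5\nu(\Cscr)$.
\end{theorem}

This is smaller than $6\nu$ for every $\nu\ge1$. The theorem concerns the equal-size part of \cite[Theorem 1]{CS}; we do not improve the constant $10$ for arbitrary sizes.

The geometric tools have two sources. Surrounding a square by a polygon and applying Thales' theorem to its sides is the method of \cite{CS}. The lemmas about squares near a line follow the work of Stromquist \cite{St} and Friedman \cite{Fr} on packing unit squares in a square. The turning of the boundary has also been used to beat a greedy bound for independent sets in contact graphs of unit disks \cite{Cs,Sw}.

Section~\ref{sec:tools} collects the basic tools, including an interpolation lemma that reduces a continuum of positions of $C$ to finitely many. Section~\ref{sec:walls} deals with squares confined to a half-plane. Section~\ref{sec:proofs} proves Lemma~\ref{lem:local} and Theorem~\ref{thm:main}. All the numerical data are printed there and can be checked with a pocket calculator. Section~\ref{sec:end} lists some open questions.

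\section{Framework and basic tools}\label{sec:tools}

We write $c(S)$ for the centre of a square $S$, $[u,v]$ for the segment joining $u$ and $v$, and $|uv|$ for its length. Throughout this section $C$ is a fixed unit square.

\subsection{Triangles and barriers}

To show that a set of points hits every relevant square $S$ meeting $C$, we trap $c(S)$ inside a closed curve and cut the inside into small pieces. Most pieces are handled by the following result \cite[Lemma 4]{CS}; see also \cite{Fr,St}.

\begin{lemma}\label{lem:triangle}
A unit square whose centre lies in a triangle with sides of length at most $1$ contains a vertex of that triangle.
\end{lemma}

For points $u,v$, define
\[
\mu(u,v):=\min_{x\in C}\ip{u-x}{v-x}.
\]
Thus $\mu(u,v)>0$ exactly when the closed disk with diameter $[u,v]$ misses $C$. If $C=[-\frac12,\frac12]^2$ and $(m_1,m_2)$ is the midpoint of $[u,v]$, then
\begin{equation}\label{eq:mu}
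\mu(u,v)=\max\{|m_1|-\tfrac12,0\}^2+\max\{|m_2|-\tfrac12,0\}^2-\tfrac14|uv|^2 .
\end{equation}
We call $[u,v]$ a \emph{barrier} if $|uv|\le1$ and $\mu(u,v)>0$. A barrier is disjoint from $C$.

We will twice use the following fact. \emph{A chord of length less than $1$ through the interior of a unit square joins two adjacent sides, and cuts off a right-angled triangle that does not contain the centre.} The next lemma is a reformulation of \cite[Lemma 5]{CS}.

\begin{lemma}\label{lem:barrier}
Let $[u,v]$ be a barrier, $S$ a unit square containing neither $u$ nor $v$, and $z\in S\cap C$. Then $[z,c(S)]$ misses $[u,v]$.
\end{lemma}

\begin{proof}
A common point of the two segments would differ from $z$, so it would be interior to $S$. The line through $u$ and $v$ would then meet $S$ in a chord lying strictly between $u$ and $v$. This chord cuts off a right-angled triangle that does not contain $c(S)$, and hence contains $z$. By Thales' theorem the triangle lies in the disk with diameter $[u,v]$. This is impossible, since the disk misses $C$.
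\end{proof}

The trapping argument is the following observation, valid because $C\cup[z,c(S)]$ is connected.
\begin{itemize}
\item[$(*)$] \emph{Let $z\in S\cap C$. A closed polygonal curve that misses both $C$ and $[z,c(S)]$ has the same winding number about $c(S)$ as about $c(C)$.}
\end{itemize}

\subsection{Interpolating between barriers}

\begin{lemma}\label{lem:interpolate}
For $0\le s\le1$, let $u_s:=(1-s)u_0+su_1$ and $v_s:=(1-s)v_0+sv_1$, and put
\[
\kappa:=\tfrac14\max\{\ip{u_1-u_0}{v_1-v_0},0\}.
\]
Then $|u_sv_s|\le\max\{|u_0v_0|,|u_1v_1|\}$ and $\mu(u_s,v_s)\ge\min\{\mu(u_0,v_0),\mu(u_1,v_1)\}-\kappa$.
\end{lemma}

\begin{proof}
The first inequality is the convexity of the norm. For the second, fix $x\in C$ and let $f(s):=\ip{u_s-x}{v_s-x}$. Then $f(s)=(1-s)f(0)+sf(1)-s(1-s)\ip{u_1-u_0}{v_1-v_0}$, and $s(1-s)\le\frac14$.
\end{proof}

\section{Closing gaps along a wall}\label{sec:walls}

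In this section $n$ is a unit vector, $\lambda(x)=\ip{x}{n}+\mathrm{const}$, and $S$ is a unit square on which $\lambda\ge0$. We think of the line $\lambda=0$ as a wall.

\subsection{The gap between two points}

The first lemma is due to Stromquist and Friedman (see \cite{Fr} and \cite[Lemma 2]{Be}). We include a proof for closed squares.

\begin{lemma}\label{lem:wall}
Let $\lambda(o)=\lambda(a)=t\le1$, $|oa|\le1$ and $t+\frac12|oa|\le\sqrt2$. If $\lambda(c(S))\le t$ and the orthogonal projection of $c(S)$ to the line $\lambda=t$ lies in $[o,a]$, then $S$ contains $o$ or $a$.
\end{lemma}

\begin{proof}
As $\lambda(c(S))\ge\frac12$, the projection is within distance $\frac12$ of $c(S)$. So it is an interior point of $S$ or the midpoint of a side lying on the line $\lambda=t$. Suppose that $o,a\notin S$. Then this line meets $S$ in a chord of length $\ell<|oa|\le1$, which cuts off a right-angled triangle on the side away from the wall. Let $\varphi$ be an acute angle of this triangle and $k:=\sin\varphi+\cos\varphi\in[1,\sqrt2]$. At the vertex of $S$ opposite to the right angle, $\lambda$ equals
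\[
t+\ell\sin\varphi\cos\varphi-k<t+\tfrac12|oa|(k^2-1)-k .
\]
The right-hand side is convex in $k$ and is non-positive at $k=1$ and $k=\sqrt2$. This contradicts $\lambda\ge0$.
\end{proof}

\subsection{The gap between a point and the wall}

The second lemma limits how far a square can reach down between a point and a leaning wall. It is in the spirit of a lemma of Stromquist (see \cite[Lemma 3]{Be}). For $0<g\le\frac14$, $0<t\le1$ and $d>0$, put
\[
A:=1+2.625(1-t),\qquad B:=2.5(1-t),\qquad E:=d\sqrt{1+g^2},
\]
and call $(g,t,d)$ \emph{admissible} if
\begin{equation}\label{eq:adm}
4(E+B)\bigl(E-B+(2g+0.8)A\bigr)\ge(1.16A+2gB)^2 .
\end{equation}

\begin{lemma}\label{lem:end}
Let $(g,t,d)$ be admissible, $\gamma:=\arctan g$ and $n=(\cos\gamma,-\sin\gamma)$. Let $a\notin S$ satisfy $\lambda(a)\le t$, and let $z\in S$ lie at least $d$ below the horizontal line through $a$. Then $[z,c(S)]$ misses the horizontal ray going left from $a$.
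\end{lemma}

\begin{proof}
Suppose that it meets the ray. Then $c(S)$ is not below $a$, and the horizontal line through $a$ meets $S$ in a segment whose right end $r$ is strictly to the left of $a$. In particular $\lambda(r)<t$. The point $r$ lies on a side of $S$ with outer normal $u=(\cos\varphi,\sin\varphi)$, where $|\varphi|<90^\circ$. Put $\beta:=|\varphi+\gamma|$. Let $e$ be the upper end of this side if $\varphi\ge-\gamma$ and the lower end otherwise, and let $\sigma:=|re|$. The point $e-u$ is a vertex of $S$, and $\lambda(e-u)=\lambda(r)-\sigma\sin\beta-\cos\beta$. Hence
\begin{equation}\label{eq:short}
\cos\beta+\sigma\sin\beta<t .
\end{equation}

\smallskip\noindent{\bf Case a}: $\varphi\ge-\gamma$.
The height of $r$ above $c(S)$ is $\frac12\sin\varphi+(\frac12-\sigma)\cos\varphi\le0$, so $\sigma\ge\frac12(1+\tan\varphi)$. As $\sigma\le1$, we have $\varphi\le45^\circ$. Note that $\gamma<15^\circ$. If $\varphi\le15^\circ$, then $\beta<30^\circ$ and $\sigma\ge\frac38>\tan15^\circ$. Otherwise $\beta<60^\circ$ and $\sigma>0.63>\tan30^\circ$. In both situations $\sigma\ge\tan(\beta/2)$. This gives $\cos\beta+\sigma\sin\beta\ge1$, contradicting \eqref{eq:short}.

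\smallskip\noindent{\bf Case b}: $\varphi<-\gamma$.
Now $e$ is the lowest vertex of $S$, so $\sigma\cos(\beta+\gamma)=\sigma\cos\varphi\ge d$. With $k:=\tan(\beta/2)>0$, this reads
\[
\sigma(1-k^2-2gk)\ge E(1+k^2).
\]
On the other hand, \eqref{eq:short} and $1/k\ge5-6.25k$ give
\[
\sigma<k-\tfrac12(1-t)(k+1/k)\le Ak-B .
\]
Combining these two inequalities and using $k^3\ge0.8k^2-0.16k$, we get
\begin{align*}
0&>Ak^3+(E-B+2gA)k^2-(A+2gB)k+E+B\\
&\ge\bigl(E-B+(2g+0.8)A\bigr)k^2-(1.16A+2gB)k+E+B .
\end{align*}
By \eqref{eq:adm} the last polynomial is non-negative, a contradiction.
\end{proof}

\section{Deducing the new bound}\label{sec:proofs}

In Tables~\ref{tab:six} and~\ref{tab:five}, coordinates are in units of $10^{-3}$. An entry $m/k$ for a segment means that $\mu\ge10^{-4}m$ in that configuration, and that $\kappa\le10^{-4}k$ for the interpolation from the preceding configuration. These entries follow from the printed coordinates by \eqref{eq:mu} and the definition of $\kappa$.

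\subsection{Six points along a concave front}

\subsubsection*{Proof of the first part of Lemma~\ref{lem:local}.}

Let $C=[-\frac12,\frac12]^2$. The centre $Z$ of $D$ is at distance $\rho$ from $C$. By the symmetries of $C$, we may assume that $Z$ lies on the segment from $(-2.78,0)$ to $(-2.78,-0.5)$, or on the arc
\[
(-\tfrac12,-\tfrac12)-\rho(\cos\psi,\sin\psi),\qquad0\le\psi\le45^\circ .
\]
Table~\ref{tab:six} lists six configurations. Their points $\bar Z$ are $(-2.78,0)$ and, up to rounding, the five points of the arc with $\psi$ a multiple of $11.25^\circ$. Hence the distance from $Z$ to the polygonal path through them is at most $\rho(1-\cos5.625^\circ)+0.001<0.012$.

\begin{table}[ht]
\centering\footnotesize
\setlength{\tabcolsep}{4pt}
\begin{tabular}{c|cccccc}
$\bar Z$&$(-2780,0)$&$(-2780,-500)$&$(-2736,-945)$&$(-2606,-1373)$&$(-2396,-1767)$&$(-2112,-2112)$\\ \hline
$o$&$(180,20)$&$(170,70)$&$(150,115)$&$(140,130)$&$(140,130)$&$(120,120)$\\
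$p_1$&$(-90,980)$&$(-240,980)$&$(-360,974)$&$(-483,911)$&$(-585,818)$&$(-675,725)$\\
$p_2$&$(710,860)$&$(660,940)$&$(603,1006)$&$(476,1071)$&$(285,1119)$&$(50,1117)$\\
$p_3$&$(1160,160)$&$(1140,290)$&$(1110,386)$&$(1054,534)$&$(975,679)$&$(865,785)$\\
$p_4$&$(820,-740)$&$(860,-650)$&$(880,-566)$&$(951,-454)$&$(1034,-316)$&$(1088,-125)$\\
$p_5$&$(180,-970)$&$(350,-910)$&$(455,-836)$&$(538,-787)$&$(598,-758)$&$(660,-720)$\\ \hline
$v_1$&$(-1080,1020)$&$(-1230,920)$&$(-1330,770)$&$(-1415,556)$&$(-1420,278)$&$(-1340,0)$\\
$v_2$&$(-750,300)$&$(-800,200)$&$(-830,110)$&$(-840,-10)$&$(-815,-150)$&$(-800,-265)$\\
$v_3$&$(-650,-480)$&$(-570,-580)$&$(-510,-620)$&$(-455,-672)$&$(-398,-708)$&$(-335,-765)$\\
$v_4$&$(-810,-1040)$&$(-620,-1110)$&$(-485,-1175)$&$(-355,-1225)$&$(-260,-1250)$&$(-140,-1270)$\\ \hline
$[v_1,p_1]$&118&118/57&117/33&74/60&76/66&155/47\\
$[p_1,p_2]$&128&87/19&80/17&47/29&76/38&74/54\\
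$[p_2,p_3]$&162&100/29&51/21&61/42&86/56&97/65\\
$[p_3,p_4]$&87&95/28&52/19&58/32&61/34&75/36\\
$[p_4,p_5]$&104&75/31&50/21&39/29&48/23&55/27\\
$[p_5,v_4]$&87&148/71&59/24&87/21&94/13&94/17
\end{tabular}
\caption{The configurations for a concave front, one per column.}
\label{tab:six}
\end{table}

Direct substitution shows that each configuration has the following properties.
\begin{itemize}
\item[(a)] $|\bar Zv_i|\le2.268$ for $1\le i\le4$.
\item[(b)] All sides of the nine triangles $op_ip_{i+1}$ $(1\le i\le4)$, $op_5v_3$, $ov_3v_2$, $ov_2p_1$, $p_5v_4v_3$ and $v_2v_1p_1$ have length at most $1$.
\item[(c)] The six edges of the path $v_1p_1p_2p_3p_4p_5v_4$ are barriers.
\end{itemize}
In the lower part of the table, each bound on $\kappa$ is smaller than the bounds on $\mu$ in both its own column and the preceding one. By Lemma~\ref{lem:interpolate}, (a)--(c) therefore hold for every convex combination of two consecutive configurations. Choose such a combination with $|Z\bar Z|<0.012$. By (a), the points $v_1,\dots,v_4$ lie in $D$. We show that $\{o,p_1,\dots,p_5\}$ is the required set.

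Let $\Gamma$ be the closed curve $v_1p_1p_2p_3p_4p_5v_4v_3v_2$. In the first configuration it winds once around the origin. During the interpolations it never passes through the origin, by (c) and because all $v_i$ have negative first coordinates. So it winds once around the origin in the chosen configuration too.

Suppose that a unit square $S$, disjoint from $D$, contains a point $z\in C$ but none of $o,p_1,\dots,p_5$. It contains no $v_i$ either. Three edges of $\Gamma$ lie in $D$ and the other six are barriers. So $\Gamma$ misses $C$ and, by Lemma~\ref{lem:barrier}, it misses $[z,c(S)]$. By $(*)$ it winds around $c(S)$. Since $\Gamma$ is the sum of the oriented boundaries of the nine triangles in (b), one of them contains $c(S)$. This contradicts Lemma~\ref{lem:triangle}.\qed

\subsection{Five points along a convex front}

\subsubsection*{Proof of the second part of Lemma~\ref{lem:local}.}

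Let the horizontal axis pass through $c(C)$ and the centre $Z$ of $D$, with $Z$ on the right. After a reflection in this axis, one side of $C$ has outer normal $(\cos\theta,-\sin\theta)$ with $0\le\theta\le45^\circ$. Put
\[
X:=\tfrac12(\cos\theta-\sin\theta),\qquad Y:=\tfrac12(\cos\theta+\sin\theta),\qquad w:=Y+\tfrac1{50}(1-\sin2\theta).
\]
The vertices of $C$ are $c(C)\pm(Y,X)$ and $c(C)\pm(-X,Y)$. The vertex $c(C)-(Y,X)$ is farthest from $Z$, so it lies on the boundary of $D$. Therefore
\[
R-|Z\,c(C)|=Y+R-\sqrt{R^2-X^2}\le Y+\tfrac{2}{25}X^2=w .
\]
Choose the origin so that $c(C)=(w,0)$. Then the first coordinate of $Z$ is at least $R$. Consequently, for every unit vector $n$ with non-negative first coordinate,
\begin{equation}\label{eq:walls}
\lambda_n(x):=R+\ip{x-(R,0)}{n}\ge0\qquad\text{for all }x\in D .
\end{equation}
In particular, no point of $D$ has a negative first coordinate.

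Three of the five points are $o=(x_o,0)$, $a=(x_a,y_a)$ and $b=(x_a,-y_a)$, chosen according to the range of $\theta$ as in Table~\ref{tab:back}. Let $n_1$ be the unit normal of $[o,a]$ pointing to the right, and let $n_2:=(1,-g)/\sqrt{1+g^2}$. Then
\[
\lambda_{n_1}(o)=\lambda_{n_1}(a)=R-\frac{(R-x_o)y_a}{|oa|},\qquad
\lambda_{n_2}(a)=R-\frac{R-x_a+gy_a}{\sqrt{1+g^2}} .
\]

\begin{table}[ht]
\centering\small
\begin{tabular}{c|ccc|ccc|cccc}
$\theta$&$x_o$&$x_a$&$y_a$&$g$&$t$&$d$&$|oa|$&$\lambda_{n_1}(a)$&$\lambda_{n_2}(a)$&$Y$\\ \hline
$[0^\circ,12^\circ]$&0.94&1.056&0.825&$1/5$&1&0.231&0.8332&0.9942&0.99993&0.5931\\
$[12^\circ,20^\circ]$&0.92&1.045&0.860&$1/4$&1&0.219&0.8691&0.9781&0.99930&0.6409\\
$[20^\circ,45^\circ]$&0.93&1.026&0.900&$1/4$&0.9712&0.1928&0.9052&0.9615&0.97116&0.7072
\end{tabular}
\caption{The points $o,a,b$. The last four columns are upper bounds.}
\label{tab:back}
\end{table}

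In each of the three ranges the table gives:
\begin{itemize}
\item[(d)] $|oa|\le1$, $\lambda_{n_1}(a)\le1$ and $\lambda_{n_1}(a)+\frac12|oa|\le\sqrt2$.
\item[(e)] $\lambda_{n_2}(a)\le t$, $Y\le y_a-d$, and $(g,t,d)$ is admissible.
\end{itemize}
Indeed, the left-hand side of \eqref{eq:adm} exceeds $1.352$, $1.377$ and $1.651$, respectively, while the right-hand side is at most $1.346$, $1.346$ and $1.648$. The remaining two points depend on $\theta$ itself.

\medskip\noindent{\bf Claim 1}: There are points $p,q$, with first coordinates greater than $w$, such that $|op|\le1$, $|oq|\le1$, and $[a,p]$, $[p,q]$, $[q,b]$ are barriers.

\begin{proof}[Proof of Claim]
We pass to coordinates in which $C=[-\frac12,\frac12]^2$. In complex notation the point $(x,y)$ becomes $\zeta(\theta)=(x+iy-w)e^{i\theta}$. Table~\ref{tab:five} gives the new coordinates $\bar a,\bar o,\bar b$ of $a,o,b$, rounded to three decimals, at angles at most $5^\circ$ apart. It also gives a choice of $p$ and $q$ at these angles.

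\begin{table}[ht]
\centering\footnotesize
\setlength{\tabcolsep}{5pt}
\begin{tabular}{c|ccc|cc|ccc}
$\theta$&$\bar a$&$\bar o$&$\bar b$&$p$&$q$&$[\bar a,p]$&$[p,q]$&$[q,\bar b]$\\ \hline
$0^\circ$&$(536,825)$&$(420,0)$&$(536,-825)$&$(970,530)$&$(1040,-460)$&266&87&64\\
$4^\circ$&$(446,858)$&$(388,27)$&$(561,-788)$&$(920,580)$&$(1100,-400)$&59/16&119/0&78/10\\
$8^\circ$&$(357,883)$&$(357,50)$&$(587,-751)$&$(850,650)$&$(1170,-290)$&74/20&136/7&55/15\\
$12^\circ$&$(270,901)$&$(328,70)$&$(613,-713)$&$(800,690)$&$(1210,-215)$&71/13&82/3&182/10\\ \hline
$12^\circ$&$(252,933)$&$(308,66)$&$(609,-750)$&$(800,690)$&$(1210,-215)$&78&82&58\\
$16^\circ$&$(164,942)$&$(281,81)$&$(638,-712)$&$(780,740)$&$(1220,-140)$&112/6&80/9&175/8\\
$20^\circ$&$(79,944)$&$(256,93)$&$(667,-672)$&$(770,790)$&$(1230,-70)$&93/3&122/9&313/8\\ \hline
$20^\circ$&$(47,975)$&$(265,96)$&$(663,-716)$&$(770,790)$&$(1230,-70)$&70&122&146\\
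$25^\circ$&$(-57,966)$&$(236,110)$&$(704,-665)$&$(750,870)$&$(1220,50)$&96/4&119/25&190/15\\
$30^\circ$&$(-155,950)$&$(212,122)$&$(745,-609)$&$(720,950)$&$(1200,180)$&110/5&100/28&158/17\\
$35^\circ$&$(-247,926)$&$(190,133)$&$(785,-549)$&$(660,1010)$&$(1170,310)$&115/11&103/24&64/17\\
$40^\circ$&$(-332,896)$&$(173,145)$&$(825,-483)$&$(590,1050)$&$(1130,410)$&52/12&72/17&53/13\\
$45^\circ$&$(-411,862)$&$(158,158)$&$(862,-411)$&$(505,1092)$&$(1092,505)$&45/14&59/19&45/14
\end{tabular}
\caption{The configurations for a convex front, one block for each range of Table~\ref{tab:back}.}
\label{tab:five}
\end{table}

For other $\theta$, define $\bar a,\bar o,\bar b,p,q$ by linear interpolation within the appropriate block. In every row,
\begin{equation}\label{eq:margin}
|\bar ap|,\ |pq|,\ |q\bar b|,\ |\bar op|,\ |\bar oq|\le0.997
\qquad\text{and}\qquad
\mu(\bar a,p),\ \mu(p,q),\ \mu(q,\bar b)\ge0.003 .
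\end{equation}
Each entry for $\kappa$ is at least $30$ below the entries for $\mu$ in both its own row and the preceding one. By Lemma~\ref{lem:interpolate}, \eqref{eq:margin} thus holds for all $\theta$.

We now compare $\bar a,\bar o,\bar b$ with the true points. Differentiating with respect to $\theta$ in radians,
\[
\zeta''=\bigl(w-w''-x-i(y+2w')\bigr)e^{i\theta}.
\]
Here $w-w''=2Y+0.02-0.1\sin2\theta\in[0.92,1.44]$ and $|w'|=|X-0.04\cos2\theta|\le\frac12$. For $a$, $o$ and $b$ we have $0.92\le x\le1.056$ and $|y|\le0.9$. Hence $|\zeta''|\le\sqrt{0.52^2+1.9^2}<2$. Linear interpolation and rounding together therefore displace each of $a,o,b$ by at most
\[
\tfrac28\left(\tfrac{\pi}{36}\right)^2+0.0005\sqrt2<0.003 .
\]
So the five lengths in \eqref{eq:margin} are at most $1$ for the true points.

Finally, suppose that some $z\in C$ satisfies $\ip{a-z}{p-z}\le0$. Then $|pz|\le|ap|\le1$, so $\ip{\bar a-z}{p-z}<0.003$, contradicting \eqref{eq:margin}. Thus $[a,p]$ is a barrier, and so is $[q,b]$ by the same argument. The new coordinates $(\alpha,\beta)$ of $p$ and of $q$ satisfy $\alpha>0$ and $\alpha+\beta>0$, so the original first coordinate $w+\alpha\cos\theta+\beta\sin\theta$ exceeds $w$.
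\end{proof}

We return to the original coordinates.

\medskip\noindent{\bf Claim 2}: Every unit square $S\subseteq D$ that meets $C$ contains one of $o,a,b,p,q$.

\begin{proof}[Proof of Claim]
Suppose not, and let $z\in S\cap C$. Put $a':=(-1,y_a)$ and $b':=(-1,-y_a)$, and let $\Gamma$ be the closed curve $a'apqbb'$. Since $C$ lies between the heights $\pm Y$, the curve misses $C$. The ray going left from $c(C)$ crosses $\Gamma$ exactly once, so $\Gamma$ winds once around $c(C)$.

The segment $[z,c(S)]$ misses $[b',a']$ because $S\subseteq D$, and it misses the three barriers by Lemma~\ref{lem:barrier}. It misses $[a',a]$ by Lemma~\ref{lem:end}, applied to $\lambda_{n_2}$ using \eqref{eq:walls} and (e). It misses $[b,b']$ by the mirror image of this argument. By $(*)$, $\Gamma$ winds around $c(S)$. Hence $c(S)$ lies in one of the triangles $oap$, $opq$, $oqb$, or in the pentagon $a'aobb'$. Lemma~\ref{lem:triangle} excludes the triangles.

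The pentagon and $D$ are symmetric in the horizontal axis, so we may assume that $c(S)=(x,y)$ has $0\le y\le y_a$. Then $c(S)$ lies on or to the left of the line $oa$. As $x\le x_a$ and $y\le y_a$, its projection to this line is not beyond $a$. By (d) and Lemma~\ref{lem:wall}, applied to $\lambda_{n_1}$, the projection is not in $[o,a]$. So it lies below $o$, which means that
\[
0\le y<\frac{x_a-x_o}{y_a}\,(x_o-x).
\]
Now $0<(x_a-x_o)/y_a<\frac16$. Also $x\ge\frac12$, as no point of $S$ has a negative first coordinate. Therefore $0<x_o-x\le0.44$ and $y<0.08$. Thus $o$ is within distance $\frac12$ of $c(S)$ and belongs to $S$, a contradiction.
\end{proof}

This completes the proof of Lemma~\ref{lem:local}.

\subsection{Placing the channels}

\subsubsection*{Proof of Theorem~\ref{thm:main}.}

To \emph{process} a square $C$ means to select it, hit all remaining squares that meet $C$ (including $C$ itself), and delete these squares. The selected squares are pairwise disjoint.

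We begin with the second statement. Suppose that the remaining squares lie in the strip $|y|\le\frac12\sqrt{161}$. On this strip $f(y):=\sqrt{R^2-y^2}\ge\sqrt2$. Let $\xi$ be the minimum of $x+f(y)$ over all points $(x,y)$ of the remaining squares, and let it be attained at a point $(x_0,y_0)$ of a square $C$. Every point $(x,y)$ of a remaining square that meets $C$ satisfies
\[
\xi-f(y)\le x\le x_0+2\sqrt2\le\xi+\sqrt2\le\xi+f(y).
\]
So all these squares lie in the disk of radius $R$ centred at $(\xi,0)$, whose boundary contains $(x_0,y_0)$. By Lemma~\ref{lem:local}$(ii)$, $C$ can be processed with five points. Repeating this step proves the second statement.

Now let $\Cscr$ be arbitrary and put $\delta:=2.463$, so that
\[
3\delta>2\rho+2\sqrt2\qquad\text{and}\qquad7\delta-2\rho=12.681<\sqrt{161}.
\]
For $j\in\mathbb Z$, let $T_j$ be the open strip $|y-j\delta|<\rho$, and let $\Cscr_j$ consist of the members of $\Cscr$ that meet $T_j$. These lie in the strip $|y-j\delta|<\rho+\sqrt2$. Hence members of $\Cscr_i$ and of $\Cscr_j$ are disjoint whenever $|i-j|\ge3$. Grouping the indices modulo $3$, we obtain $\sum_j\nu(\Cscr_j)\le3\nu(\Cscr)$. Consequently some residue class $J$ modulo $7$ satisfies
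\begin{equation}\label{eq:average}
\sum_{j\in J}\nu(\Cscr_j)\le\left\lfloor\tfrac37\,\nu(\Cscr)\right\rfloor .
\end{equation}
Call the strips $T_j$ with $j\in J$ \emph{channels}.

As long as some remaining square meets a channel $T_j$, proceed as follows. Let $D_x$ be the open disk of radius $\rho$ centred at $(x,j\delta)$. The set of $x$ for which $D_x$ meets a remaining square is non-empty, open and bounded below. Let $\xi$ be its infimum. Then $D_\xi$ misses all remaining squares. As the family is finite, one remaining square $C$ meets $D_x$ for values of $x$ arbitrarily close to $\xi$. This square belongs to $\Cscr_j$ and meets the boundary of $D_\xi$. By Lemma~\ref{lem:local}$(i)$, we can process it with six points.

When no remaining square meets a channel, each lies in one of the closed strips between consecutive channels. These strips are pairwise disjoint and have width $7\delta-2\rho<\sqrt{161}$. We clear them one at a time as in the proof of the second statement, with five points per selected square.

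Altogether at most $\nu(\Cscr)$ squares are selected. Those selected for the channel $T_j$ form a packing in $\Cscr_j$. So by \eqref{eq:average} at most $\lfloor\frac37\nu(\Cscr)\rfloor$ selected squares cost six points, and all the others cost five.\qed

\section{Conclusion and open questions}\label{sec:end}

With the example of \cite{CS}, Theorem~\ref{thm:main} places the supremum of $\tau/\nu$ for unit squares in $[3,\frac{38}{7}]$. We have not optimized the two radii in Lemma~\ref{lem:local}. A larger $R$ or a smaller $\rho$ would reduce the share of the channels, but for finite $R$ the constant given by this argument stays above $5$.

\begin{question}
Does $\tau\le5\nu$ hold for all finite families of unit squares?
\end{question}

For squares of arbitrary sizes, the greedy step of \cite{CS} takes a smallest square. That square may be surrounded on all sides, so the sweeps used here do not apply.

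\begin{question}
Is there a constant $c<10$ such that $\tau\le c\,\nu$ for all finite families of squares?
\end{question}

\end{document}
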